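\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,fullpage,enumitem,titlesec,hyperref}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{egg}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{assumption}[subsection]{Assumption}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\T}{\mathbb{T}}
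\newcommand{\bbS}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\ALG}{\mathsf{Alg}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\CAT}{\text{-}\mathsf{CAT}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}

\begin{document}

\title{\Large\textbf{A direct construction of free enriched monads and\\ algebraic colimits for a subcategory of arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright and Parker proved that the $\J$-ary monads for a bounded and eleutheric subcategory of arities $\J \hookrightarrow \C$ in an enriched category are monadic over $\J$-signatures, have algebraic colimits, and can be specified by presentations. We give a short proof of their main theorem that does not use Kelly's transfinite existence theorems. All of the required monads come from one recursion, which takes place among the cones over a forgetful functor. Each step of the recursion forms a cocone on a small \emph{full} subcategory, so that the equations to be satisfied never have to be imposed individually. The proof also shows that two hypotheses can be omitted: that the factorization system on $\C$ is proper or cowellpowered, and that $\C$ is cotensored.
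\end{abstract}

\section{Introduction}

A free algebra in a variety can be described in two ways. One can form terms and identify them, step by step, as the equations demand. Alternatively, following Birkhoff \cite{Birkhoff}, one can identify two terms whenever no algebra of the variety distinguishes them. The general existence theorems of categorical algebra, notably those of Kelly \cite{Kellytrans}, follow the first description. In this paper we follow the second, and apply it to presentations of enriched monads.

Presentations of finitary enriched monads on locally finitely presentable $\V$-categories were introduced by Kelly and Power \cite{KellyPower}, and Lack \cite{Lack} proved that these monads are monadic over signatures. Bourke and Garner \cite{BG} treated arbitrary small subcategories of arities in the locally presentable setting. Lucyshyn-Wright and Parker \cite{LP} replaced local presentability by a boundedness condition relative to a factorization system. Their main theorem \cite[12.1]{LP} provides free $\J$-ary monads, algebraic colimits, monadicity over signatures, and presentations. Its proof rests on two existence theorems of Kelly \cite[18.1, 27.1]{Kellytrans}, which are products of his general theory of transfinite reflections into comma categories. It also uses Lack's theorem, and it develops auxiliary theories of pointed $\V$-endofunctors, of weighted colimits in limits of $\V$-categories, and of endomorphism monads.

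The first purpose of this paper is to prove all of \cite[12.1]{LP} without this apparatus. Beyond elementary enriched category theory, we use only Beck's theorem and the two formal facts listed with it in \ref{standard}. The second purpose is to weaken the hypotheses. In \cite{LP} and its sequel \cite{LP2}, the factorization system on $\C$ is required to be proper or cowellpowered, in order that Kelly's theorem on colimits of monads may be applied. Our argument has no use for either condition.

The method is as follows. Algebras for an endofunctor, for a signature, and for a diagram of monads are all algebras for a family of endofunctors $H_k$ subject to equations. Let $\D$ be the category of cones over the forgetful functor from such algebras. The $H_k$ lift to $\D$, and the equations become parallel pairs in $\D$. We build a chain in $\D$ in which each term receives a cocone from the \emph{full} subcategory spanned by the images of the earlier terms under all composites of the $H_k$. Fullness ensures that parallel morphisms between these objects eventually become equal, whatever their origin. As a result, the chain yields an algebra after $\alpha$ steps, where $\alpha$ is the cardinal in the boundedness hypothesis, and the initial algebra is a retract of this one. There is no distinction between successor and limit stages, and no separate convergence argument.

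We now describe the relation of this method to earlier work. The problem of algebras for several endofunctors subject to equations is the one posed by Kelly \cite{Kellytrans}, to whom the boundedness condition is also due; see \cite{FioreHur,Pavlik} for related notions of equational system. The closest constructions are the \emph{algebraic chains} of Koubek and Reiterman \cite{KR}, streamlined by Bourke \cite[Appendix A]{Bourke}, Pitts and Steenkamp \cite{PS}, and van den Berg \cite{vdB}. The last two works likewise treat all stages uniformly. These streamlined accounts concern endofunctors, possibly pointed, that preserve colimits of chains, which bounded endofunctors need not do; they also specify the relations to be imposed at each stage. Other approaches to algebraic colimits use nerves and theories \cite{BG,AM}, and concern nervous or relative monads. Several of our ingredients are classical. Lemma \ref{reduction} is the factorization of sources by cointersections (cf.\ \cite[\S 15]{AHS}), and the last step of \ref{initial} is the usual passage from a cone over the identity functor to an initial object (cf.\ \cite[X.1]{MacLane}). The argument in \S\ref{monadicity} is a specialization of Lack's \cite{Lack}, and the boundedness of $\J$-ary endofunctors was observed in \cite[6.2.3]{LP}. We prove all of these facts below. What is new, as far as we know, is the recursion by full subcategories of cones, and the resulting removal of hypotheses.

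\medskip

The paper is arranged as follows. We fix notation in \S\ref{background} and discuss boundedness in \S\ref{arities}. In \S\ref{systems} we define systems of $\V$-endofunctors and their algebras, and in \S\ref{existence}, which contains the main argument, we construct free algebras. We obtain free monads and algebraic colimits in \S\ref{freemonads}, monadicity in \S\ref{monadicity}, and presentations in \S\ref{presentations}. The complete theorem is stated in \S\ref{summary}.

\section{Notation and background}\label{background}

Let $\V$ be a symmetric monoidal closed category whose underlying category $\V_0$ is locally small, complete, and cocomplete. Our notation for enriched categories follows \cite{Kelly}; tensors, cotensors, and weighted colimits are written $V \otimes C$, $[V,C]$, and $W * D$. As in \cite{LP}, large collections are sets in a larger universe.

For a $\V$-category $\C$, let $\End(\C)$ and $\Mnd(\C)$ be the categories of $\V$-endofunctors and $\V$-monads on $\C$. A $\V$-functor $U:\A \to \C$ is \textbf{strictly monadic} if $\A \cong \T\Alg$ in $\V\CAT/\C$ for some $\V$-monad $\T$. A pair of morphisms is \textbf{$U$-split} if its image under $U$ has a split coequalizer.

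\begin{para}\label{standard}
We shall use the following standard results.
\begin{enumerate}[label=(\arabic*)]
\item The \textbf{semantics} functor $\ALG:\Mnd(\C)^\op \to \V\CAT/\C$, $\T \mapsto \T\Alg$, is fully faithful \cite[pp.~74--75]{Dubuc}. It sends $\sigma:\T \to \bbS$ to the $\V$-functor $\sigma^*$ with $\sigma^*(A,a) = (A,a \cdot \sigma_A)$.
\item If $\A$ is cotensored, $U:\A \to \C$ preserves cotensors, and $U_0$ has a left adjoint, then the $\V$-functor $U$ has a left adjoint \cite[4.85]{Kelly}.
\item A $\V$-functor $U$ is strictly monadic if it has a left adjoint and creates conical coequalizers of $U$-split pairs \cite[II.2.1]{Dubuc}.
\item An ordinary functor $U$ is monadic if it has a left adjoint, reflects isomorphisms, and every reflexive $U$-split pair has a coequalizer that $U$ preserves \cite[\S 3.3]{BW}. \qed
\end{enumerate}
\end{para}

\begin{para}
In the terminology of \cite{LP}, a \textbf{cocomplete factegory} is a locally small category with small colimits and an orthogonal factorization system $(\E,\M)$, in which every family of $\E$-morphisms with a common domain, small or not, has a cointersection (wide pushout). By orthogonality, $\E$ is closed under composition, pushout, cointersection, and colimits in the arrow category. Also, a left adjoint preserves $\E$ whenever its right adjoint preserves $\M$. \qed
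\end{para}

\begin{lem}[{\cite[1.3]{Kellytrans}}]\label{epi}
In a cocomplete factegory, every $\E$-morphism is an epimorphism.
\end{lem}

\begin{proof}
Let $ue = ve$, with $e \in \E$ and $u,v:Y \to Z$. Let $(p_i:Y \to P)_i$ be the cointersection of copies of $e$, one for each morphism $i$ of the category. Define $t:P \to Z$ by requiring that $tp_i = v$ if $i$ is a morphism $P \to Z$ with $ip_i = u$, and that $tp_i = u$ otherwise. Taking $i = t$ shows that $tp_t = u$, and then that $tp_t = v$.
\end{proof}

\section{Bounded subcategories of arities}\label{arities}

\begin{defn}\label{bounded}
Let $\alpha$ be an infinite regular cardinal, and let $F$ be a functor between categories with small colimits and factorization systems. We call $F$ \textbf{$\alpha$-bounded} if, for every chain $(Y_\beta)_{\beta<\alpha}$ and every cocone $(m_\beta:Y_\beta \to Z)$ of $\M$-morphisms such that $\colim Y_\beta \to Z$ lies in $\E$, the induced morphism $\colim FY_\beta \to FZ$ lies in $\E$. A $\V$-functor is $\alpha$-bounded if its underlying functor is. \qed
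\end{defn}

\noindent The definition in \cite[6.1.6]{LP} asks the same for all small $\alpha$-filtered diagrams, so it implies this one. It is already noted there that chains suffice.

\begin{defn}
A small \textbf{subcategory of arities} is a small, full, dense sub-$\V$-category $j:\J \hookrightarrow \C$. Let $\Phi_\J$ be the class of weights $\C(j-,C)$ with $C \in \ob\C$. A $\V$-endofunctor or $\V$-monad on $\C$ is \textbf{$\J$-ary} if it preserves $\Phi_\J$-colimits; these form full subcategories $\End_\J(\C) \subseteq \End(\C)$ and $\Mnd_\J(\C) \subseteq \Mnd(\C)$. A $\V$-functor $\A \to \C$ is \textbf{strictly $\J$-monadic} if it is strictly monadic by way of a $\J$-ary $\V$-monad. For cocomplete $\C$, we say that $\J$ is \textbf{eleutheric} if each $\C(J,-)$ with $J \in \ob\J$ preserves $\Phi_\J$-colimits. \qed
\end{defn}

\begin{assumption}\label{assumption}
Except in \S\ref{systems}, we suppose that:
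\begin{enumerate}[label=(\arabic*)]
\item $\V_0$ carries a factorization system $(\E,\M)$;
\item $\C$ is a cocomplete $\V$-category, $\C_0$ is a cocomplete factegory, and each $\C(C,-):\C_0 \to \V_0$ preserves $\M$;
\item $j:\J \hookrightarrow \C$ is a small subcategory of arities that is \textbf{bounded}: for some fixed $\alpha$, each $\C(J,-)$ with $J \in \ob\J$ is $\alpha$-bounded.
\end{enumerate}
These conditions hold for every bounded subcategory of arities in a cocomplete $\V$-factegory in the sense of \cite[\S 6.1]{LP}. \qed
\end{assumption}

\begin{lem}\label{jary}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\C$ is cotensored.
\item The $\J$-ary $\V$-endofunctors include the identity and are closed under composition and small pointwise colimits.
\item A morphism of $\End_\J(\C)$ is invertible if its components at the objects of $\J$ are.
\item Each $\C(J,-) \otimes C$ with $J \in \ob\J$ and $C \in \ob\C$ is $\alpha$-bounded, as is each $\J$-ary $\V$-endofunctor.
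\end{enumerate}
\end{lem}

\begin{proof}
By density, $C \mapsto \C(j-,C)$ embeds $\C$ fully in $[\J^\op,\V]$. This embedding has the left adjoint $(-) * j$, so $\C$ is complete, which gives (1). Statement (2) holds because colimits commute with colimits. If $H$ is $\J$-ary, then density gives
\[ HC \cong \C(j-,C) * Hj \]
naturally in $H$ and $C$, whence (3).

For (4), the functor $(-) \otimes C$ is left adjoint to $\C(C,-)$, so it preserves colimits and $\E$. Hence $\C(J,-) \otimes C$ is $\alpha$-bounded. By the displayed formula, a $\J$-ary $H$ is a pointwise coequalizer of a pair
\[ \coprod_{J,J'} \C(J',-) \otimes \bigl(\J(J,J') \otimes HJ\bigr) \;\rightrightarrows\; \coprod_{J} \C(J,-) \otimes HJ. \]
Finally, $\alpha$-bounded functors are closed under small pointwise colimits, since $\E$ is closed under colimits in the arrow category.
\end{proof}

\section{Algebras for a system of \texorpdfstring{$\V$}{V}-endofunctors}\label{systems}

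In this section $\C$ is an arbitrary $\V$-category. Taking $\V = \Set$ gives the corresponding notions for ordinary categories.

\begin{defn}\label{system}
Let $(H_k)_{k \in K}$ be a small family of $\V$-endofunctors on $\C$. For each finite word $w$ in the alphabet $K$, define $H_w$ by $H_\varnothing = 1_\C$ and $H_{kw} = H_kH_w$. Given morphisms $a_k:H_kA \to A$ $(k \in K)$, define $a_w:H_wA \to A$ by $a_\varnothing = 1_A$ and $a_{kw} = a_k \cdot H_ka_w$.

An \textbf{equation} consists of words $v,w$ and a $\V$-natural transformation $\theta:H_v \to H_w$; its \textbf{domain} is $H_v$. A \textbf{system} $\sfH$ is a family $(H_k)_{k \in K}$ together with a set of equations. An \textbf{$\sfH$-algebra} is an object $A$ with morphisms $a_k:H_kA \to A$ such that
\[ a_w \cdot \theta_A = a_v \]
for each equation. These are the objects of a $\V$-category $\sfH\Alg$, in which $\sfH\Alg(A,B)$ is the equalizer of the pair
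\begin{equation}\label{hom}
\C(A,B) \;\rightrightarrows\; \prod_k \C(H_kA,B)
\end{equation}
with components $\C(a_k,1)$ and $\C(1,b_k) \cdot (H_k)_{AB}$. We write $U:\sfH\Alg \to \C$ for the faithful forgetful $\V$-functor. \qed
\end{defn}

\begin{para}\label{lifts}
Let $G:\B \to \C$ be a $\V$-functor. Given algebra structures $g_{k,B}$ on the objects $GB$, the morphisms $G_{BB'}$ factor through the equalizers of \eqref{hom} precisely when each $g_k$ is $\V$-natural. So the lifts of $G$ through $U$ correspond to the families of $\V$-natural transformations $g_k:H_kG \to G$ that satisfy the equations componentwise. \qed
\end{para}

\begin{egg}\label{examples}
\begin{enumerate}[label=(\arabic*)]
\item A single $\V$-endofunctor $H$, with no equations, gives the usual $\V$-category $H\Alg$.
\item Suppose that $\C$ is tensored and that $\J \hookrightarrow \C$ is a small subcategory of arities. A \textbf{$\J$-signature} is a family $\Sigma = (\Sigma J)_{J \in \ob\J}$ of objects of $\C$; these form the category $\Sig_\J(\C) = \C_0^{\ob\J}$. The system $H_J = \C(J,-) \otimes \Sigma J$ $(J \in \ob\J)$, with no equations, gives the $\V$-category $\Sigma\Alg$ of \cite[7.2, 7.4]{LP}.
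\item Let $\MM:\K \to \Mnd(\C)$ be a small diagram, with $\MM_k = (M_k,\eta_k,\mu_k)$. Take $H_k = M_k$ for $k \in \ob\K$, with the equations
\[ \eta_k:1_\C \to M_k, \qquad \mu_k:M_kM_k \to M_k, \qquad \MM_f:M_k \to M_{k'} \quad (f:k \to k'). \]
By \ref{lifts}, a lift of $G$ to the resulting $\V$-category $\MM\Alg$ is the same as a family of lifts of $G$ to the $\MM_k\Alg$ that is compatible with the $\MM_f^*$. Hence $\MM\Alg$ is the limit of $\ALG \circ \MM^\op$ in $\V\CAT/\C$. \qed
\end{enumerate}
\end{egg}

\begin{lem}\label{creation}
Let $\sfH$ be a system on $\C$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $D$ is a small diagram in $\sfH\Alg$ and a colimit $W * UD$ exists and is preserved by every $H_w$, then $U$ creates this colimit.
\item If $\C$ is cotensored, then $\sfH\Alg$ is cotensored and $U$ preserves cotensors.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $d_k:H_kUD \to UD$ correspond to $D$ as in \ref{lifts}, and let $L = W * UD$, so that $H_wL = W * H_wUD$. Morphisms $l_k:H_kL \to L$ make the colimit cylinder factor through the equalizers of \eqref{hom} if and only if $l_k = W * d_k$. With this choice $l_w = W * d_w$ for all $w$. Since $\theta_L = W * \theta UD$, the equations hold in $L$. For an algebra $B$, the pair \eqref{hom} for $(L,B)$ is obtained by applying the limit functor $\{W,-\}$ to the pair for $(D-,B)$. As $\{W,-\}$ preserves equalizers, $\sfH\Alg(L,B) \cong \{W,\sfH\Alg(D-,B)\}$.

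(2) Let $B$ be an algebra and $V \in \ob\V$. The canonical morphisms $\kappa_H:H[V,B] \to [V,HB]$ are natural in $H$ and $B$ and compatible with composition of $\V$-endofunctors. So if $c_k = [V,b_k] \cdot \kappa_{H_k}$, then $c_w = [V,b_w] \cdot \kappa_{H_w}$ for all $w$, and the $c_k$ make $[V,B]$ an algebra. The pair \eqref{hom} for $(A,[V,B])$ is obtained by applying $\V(V,-)$ to the pair for $(A,B)$, so this algebra is the required cotensor.
\end{proof}

\section{Existence of free algebras}\label{existence}

\begin{defn}
A system on a cocomplete factegory, or on $\C$, is \textbf{$\alpha$-bounded} if each $H_k$ and the domain of each equation is $\alpha$-bounded. \qed
\end{defn}

\noindent Until the end of the proof of \ref{initial}, we fix a system $\sfH$ of ordinary endofunctors on a cocomplete factegory $\X$.

\begin{para}[\textbf{The category of cones}]\label{cones}
By a \textbf{cone} we mean an object $Y$ of $\X$ with morphisms $y_A:Y \to A$, one for each $\sfH$-algebra $A$, such that $h \cdot y_A = y_B$ for every homomorphism $h:A \to B$. A morphism of cones is a morphism of $\X$ that commutes with these legs. The category $\D$ of cones is locally small. As for a slice category, the forgetful functor $\D \to \X$ creates all colimits that exist in $\X$.

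Each $H_k$ lifts to an endofunctor of $\D$, where $H_kY$ is given the legs $a_k \cdot H_ky_A$. The legs of $H_wY$ are then $a_w \cdot H_wy_A$. For each equation, $\theta_Y:H_vY \to H_wY$ is a morphism of cones, because
\[ a_w \cdot H_wy_A \cdot \theta_Y = a_w \cdot \theta_A \cdot H_vy_A = a_v \cdot H_vy_A. \]
We call a cone $Y$ \textbf{reduced} if every morphism of cones $Y \to Y'$ that lies in $\E$ is invertible. \qed
\end{para}

\begin{lem}\label{reduction}
The following hold in $\D$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Every cone has an $\E$-morphism to a reduced cone, which we call its \textbf{reduction}.
\item Every morphism with reduced domain lies in $\M$.
\item If $Z$ is reduced, then every morphism $P \to Z$ extends along every $\E$-morphism $P \to P'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $e:Y \to Y'$ be the cointersection of all $\E$-morphisms of cones with domain $Y$, so that $e \in \E$. If $e':Y' \to Y''$ is an $\E$-morphism of cones, then $e'e$ belongs to this family, so $re'e = e$ for some $r$. By \ref{epi}, $re' = 1$, and so the epimorphism $e'$ is invertible.

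(2) Factor the morphism as $me$ in $\X$. Composing with $m$ makes the middle object a cone and $e$ a morphism of cones. Hence $e$ is invertible.

(3) The pushout of $P \to P'$ along $P \to Z$ is an $\E$-morphism with domain $Z$, and so is invertible.
\end{proof}

\noindent We can now give the main construction.

\begin{theo}\label{initial}
Every $\alpha$-bounded system on a cocomplete factegory has an initial algebra.
\end{theo}

\begin{proof}
\emph{The chain.} We define cones $Y_\beta$ $(\beta<\alpha)$ by recursion. Let $\D_\beta$ be the full subcategory of $\D$ on the cones $H_wY_\gamma$, for all words $w$ and all $\gamma<\beta$. This category is small. Let $Y_\beta$ be the reduction of the colimit of the inclusion $\D_\beta \hookrightarrow \D$. We obtain morphisms $c^\beta_S:S \to Y_\beta$ $(S \in \ob\D_\beta)$ such that
\begin{equation}\label{full}
c^\beta_{S'} \cdot u = c^\beta_S \quad\text{for \emph{every} morphism of cones } u:S \to S' \text{ with } S,S' \in \ob\D_\beta.
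\end{equation}
In particular, the morphisms $c^\beta_{Y_\gamma}:Y_\gamma \to Y_\beta$ $(\gamma<\beta)$ form a chain. Let $Z$ be the reduction of $\colim Y_\beta$, with cocone $m_\beta:Y_\beta \to Z$. Each $m_\beta$ lies in $\M$ by \ref{reduction}(2). Hence
\begin{equation}\label{tight}
\colim H_vY_\beta \longrightarrow H_vZ \quad\text{lies in } \E
\end{equation}
whenever $v$ is a single letter or $H_v$ is the domain of an equation.

Call a morphism of cones $S \to Z$ \emph{short} if it factors in $\D$ through some $m_\beta$. We claim:
\begin{equation}\label{short}
\text{each cone } S = H_wY_\gamma \text{ has exactly one short morphism to } Z.
\end{equation}
One such morphism is $m_{\gamma+1} \cdot c^{\gamma+1}_S$. Given any $u:S \to Y_\beta$ and any $\delta$ with $\beta,\gamma<\delta<\alpha$, \eqref{full} gives
\[ m_\beta \cdot u = m_\delta \cdot c^\delta_{Y_\beta} \cdot u = m_\delta \cdot c^\delta_S. \]
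For two short morphisms we may use the same $\delta$, and the claim follows.

\emph{The operations.} By \eqref{short}, the short morphisms $H_kY_\beta \to Z$ $(\beta<\alpha)$ form a cocone. By \eqref{tight} and \ref{reduction}(3), there is therefore a morphism of cones $z_k:H_kZ \to Z$ such that each $z_k \cdot H_km_\beta$ is short. It follows that $z_k \cdot H_ks$ is short whenever $s$ is short. By induction on the word $w$, the same is true of $z_w \cdot H_ws$.

\emph{The equations.} Let $\theta:H_v \to H_w$ be an equation. The morphisms of cones
\[ z_v \cdot H_vm_\beta \qquad\text{and}\qquad z_w \cdot \theta_Z \cdot H_vm_\beta = z_w \cdot H_wm_\beta \cdot \theta_{Y_\beta} \]
are both short, so they are equal by \eqref{short}. The $H_vm_\beta$ are jointly epimorphic in $\X$ by \eqref{tight} and \ref{epi}. Hence $z_w \cdot \theta_Z = z_v$, and $Z$ is an $\sfH$-algebra.

\emph{Initiality.} Let $p_A:Z \to A$ be the legs of the cone $Z$. They are homomorphisms, because the $z_k$ are morphisms of cones. Put $p = p_Z$. The cone condition says that $h \cdot p = p_A$ for every homomorphism $h:Z \to A$. In particular $p_A \cdot p = p_A$, and $p$ is idempotent. The coequalizer of $1_Z$ and $p$ in $\X$ is therefore split, so by \ref{creation}(1) it lifts to a coequalizer $r:Z \to Z'$ of algebras. Each $p_A$ factors through $r$, giving a homomorphism $Z' \to A$. Any homomorphism $g:Z' \to A$ satisfies $gr = grp = p_A$, so there is only one. Thus $Z'$ is initial.
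\end{proof}

\noindent We now return to the $\V$-category $\C$ of \ref{assumption}.

\begin{theo}\label{main}
If $\sfH$ is an $\alpha$-bounded system on $\C$, then $\sfH\Alg \cong \T_\sfH\Alg$ in $\V\CAT/\C$ for a $\V$-monad $\T_\sfH$. If $\sfH$ is any system in which every $H_k$ is $\J$-ary, then $\sfH$ is $\alpha$-bounded and $\T_\sfH$ is $\J$-ary.
\end{theo}

\begin{proof}
Let $X \in \ob\C$. The comma category $X \downarrow U_0$ is the category of algebras for the underlying ordinary system of $\sfH$ with one further endofunctor adjoined, namely the constant functor at $X$. Constant functors preserve colimits of $\alpha$-chains and send all morphisms to identities, so they are $\alpha$-bounded. Hence $X \downarrow U_0$ has an initial object by \ref{initial}, and $U_0$ has a left adjoint. By \ref{jary}(1), \ref{creation}(2), and \ref{standard}(2), the $\V$-functor $U$ has a left adjoint $F$. Split coequalizers are preserved by all $\V$-functors, so $U$ is strictly monadic by \ref{creation}(1) and \ref{standard}(3).

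If every $H_k$ is $\J$-ary, then every $H_w$ is $\J$-ary, and hence $\alpha$-bounded, by \ref{jary}. Moreover $U$ creates $\Phi_\J$-colimits by \ref{creation}(1). Since $\C$ has these colimits, $U$ preserves them, and so does $UF$.
\end{proof}

\begin{rmk}
For a diagram of monads, \ref{initial} requires the composites $M_kM_k$ to be bounded. Kelly's theorem \cite[27.1]{Kellytrans}, as used in \cite{LP}, requires this only of the $M_k$, but assumes properness or cowellpoweredness. For $\J$-ary monads our requirement is automatic, because $\J$-ary endofunctors are closed under composition. This explains why neither assumption is needed here. \qed
\end{rmk}

\section{Free \texorpdfstring{$\V$}{V}-monads and algebraic colimits}\label{freemonads}

Let $\W:\Mnd_\J(\C) \to \End_\J(\C)$ be the forgetful functor. Let $\U':\Mnd(\C) \to \Sig_\J(\C)$ send $\T$ to $(TJ)_{J \in \ob\J}$, and let $\U$ be its restriction to $\Mnd_\J(\C)$. The following argument is the one used in \cite[\S 22]{Kellytrans} to show that algebraically free monads are free.

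\begin{lem}\label{free}
Let $\sfH$ be an $\alpha$-bounded system on $\C$ with no equations. Then
\[ \Mnd(\C)(\T_\sfH,\bbS) \;\cong\; \prod_k \End(\C)(H_k,S) \]
naturally in $\bbS \in \Mnd(\C)$. If $\sigma$ corresponds to $(\varphi_k)$, then $\sigma^*:\bbS\Alg \to \T_\sfH\Alg \cong \sfH\Alg$ sends $(A,a)$ to $A$ with the operations $a \cdot \varphi_{k,A}$.
\end{lem}

\begin{proof}
Let $F^\bbS \dashv U^\bbS$ be the Eilenberg--Moore adjunction. By \ref{standard}(1) and \ref{lifts}, morphisms $\T_\sfH \to \bbS$ correspond to families of $\V$-natural transformations $g_k:H_kU^\bbS \to U^\bbS$. Taking mates, these correspond to families $\varphi_k:H_k \to U^\bbS F^\bbS = S$, where $g_{k,(A,a)} = a \cdot \varphi_{k,A}$. This formula also gives naturality in $\bbS$.
\end{proof}

\begin{theo}\label{leftadjoints}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\W$ has a left adjoint $H \mapsto \T_H$, and $\T_H\Alg \cong H\Alg$ in $\V\CAT/\C$.
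\item $\U'$ has a left adjoint $\Sigma \mapsto \T_\Sigma$, and $\T_\Sigma\Alg \cong \Sigma\Alg$ in $\V\CAT/\C$.
\item If $\J$ is eleutheric, then each $\T_\Sigma$ is $\J$-ary, so that $\U$ has a left adjoint.
\end{enumerate}
\end{theo}

\begin{proof}
For (1), apply \ref{main} and \ref{free} to the system \ref{examples}(1). For (2), apply them to the system \ref{examples}(2), which is $\alpha$-bounded by \ref{jary}(4), and use the Yoneda bijection
\begin{equation}\label{yoneda}
\End(\C)\bigl(\C(J,-) \otimes \Sigma J,\,S\bigr) \;\cong\; \C_0(\Sigma J,SJ).
\end{equation}
If $\J$ is eleutheric, then each $\C(J,-) \otimes \Sigma J$ is $\J$-ary, so (3) follows from \ref{main}.
\end{proof}

\noindent A colimit in $\Mnd_\J(\C)$ is \textbf{algebraic} if $\ALG$ sends it to a limit in $\V\CAT/\C$.

\begin{theo}\label{colimits}
$\Mnd_\J(\C)$ has small colimits, and they are algebraic.
\end{theo}

\begin{proof}
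Let $\MM$ be a small diagram in $\Mnd_\J(\C)$. By \ref{examples}(3) and \ref{main}, the limit of $\ALG \circ \MM^\op$ has the form $\T\Alg$ for a $\J$-ary $\V$-monad $\T$. Since $\ALG$ is fully faithful, the limit cone is the image of a cocone from $\MM$ to $\T$, and this cocone is a colimit.
\end{proof}

\section{Monadicity of \texorpdfstring{$\J$}{J}-ary \texorpdfstring{$\V$}{V}-monads}\label{monadicity}

The next lemma adapts the argument of Lack \cite{Lack}; it serves for $\W$ and $\U$ at once. We write horizontal composition by juxtaposition and vertical composition with a dot.

\begin{lem}\label{split}
Every reflexive $\U$-split pair $f,g:\bbS \rightrightarrows \T$ in $\Mnd_\J(\C)$ has a coequalizer that is computed pointwise.
\end{lem}

\begin{proof}
Let $q:T \to Q$ be the pointwise coequalizer, so that $Q$ is $\J$-ary. For every $\J$-ary $H$, we claim that $Hq$ is the pointwise coequalizer of $Hf$ and $Hg$. Indeed, the comparison morphism from that coequalizer to $HQ$ lies in $\End_\J(\C)$. It is invertible at each $J \in \ob\J$, because the coequalizer of $f_J,g_J$ is split, and so it is invertible by \ref{jary}(3). In particular $Qq$ and $QQq$ are pointwise epimorphisms, and hence so are $qq$ and $qqq$.

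Let $\eta,\mu$ be the unit and multiplication of $\T$, and let $r$ be a common section of $f$ and $g$. As $f$ and $g$ are monad morphisms, $q \cdot \mu \cdot ff = q \cdot \mu \cdot gg$. Composing with $Sr$ and with $rS$ gives
\[ q \cdot \mu \cdot fT = q \cdot \mu \cdot gT, \qquad q \cdot \mu \cdot Tf = q \cdot \mu \cdot Tg. \]
By the first identity, $q \cdot \mu = \mu' \cdot qT$ for some $\mu':QT \to Q$. The second then reads $\mu' \cdot Qf \cdot qS = \mu' \cdot Qg \cdot qS$. Cancelling $qS$ and applying the claim with $H = Q$, we obtain $\nu:QQ \to Q$ with $\nu \cdot Qq = \mu'$, so that $\nu \cdot qq = q \cdot \mu$.

The monad laws for $(Q,q \cdot \eta,\nu)$ follow from those for $\T$ by cancelling $q$ and $qqq$, and $q$ is a monad morphism. If a monad morphism out of $\T$ coequalizes $f$ and $g$, then its unique factorization through $q$ preserves the unit, and it preserves the multiplication because $qq$ can be cancelled.
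\end{proof}

\begin{theo}\label{monadic}
$\W$ is monadic. If $\J$ is eleutheric, then $\U$ is monadic.
\end{theo}

\begin{proof}
We apply \ref{standard}(4). The left adjoints exist by \ref{leftadjoints}. Clearly $\W$ reflects isomorphisms, and so does $\U$ by \ref{jary}(3). Every $\W$-split pair is $\U$-split, and both functors preserve the pointwise coequalizers provided by \ref{split}.
\end{proof}

\section{Presentations of \texorpdfstring{$\J$}{J}-ary \texorpdfstring{$\V$}{V}-monads}\label{presentations}

In this section we suppose that $\J$ is eleutheric. The following notions are those of \cite[\S 10]{LP}, with the interpretation morphisms written in transposed form.

\begin{defn}
A \textbf{system of $\J$-ary equations} over a $\J$-ary $\V$-monad $\T$ is a pair $E = (t,u:\Gamma \rightrightarrows \U\T)$ in $\Sig_\J(\C)$. Let $\bar t,\bar u:\T_\Gamma \rightrightarrows \T$ be the transposes of $t$ and $u$. We say that $(\T,E)$ \textbf{presents} $\T/E$ if $\T/E$ is an algebraic coequalizer of $\bar t$ and $\bar u$ in $\Mnd_\J(\C)$. For a $\T$-algebra $(A,a)$ and $J \in \ob\J$, let $\llbracket t \rrbracket^A_J$ be the composite
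\[ \C(J,A) \xrightarrow{\;T_{JA}\;} \C(TJ,TA) \xrightarrow{\;\C(t_J,a)\;} \C(\Gamma J,A). \]
The $\T$-algebras with $\llbracket t \rrbracket^A_J = \llbracket u \rrbracket^A_J$ for all $J$ span a full sub-$\V$-category $(\T,E)\Alg$ of $\T\Alg$.

A \textbf{$\J$-presentation} $P = (\Sigma,E)$ consists of a $\J$-signature $\Sigma$ and a system of $\J$-ary equations $E$ over $\T_\Sigma$. It presents $\T_P = \T_\Sigma/E$. We write $P\Alg$ for the full sub-$\V$-category of $\Sigma\Alg$ that corresponds to $(\T_\Sigma,E)\Alg$ under \ref{leftadjoints}(2). \qed
\end{defn}

\begin{theo}\label{quotient}
Every system of $\J$-ary equations $(\T,E)$ presents a $\J$-ary $\V$-monad $\T/E$, and $(\T/E)\Alg \cong (\T,E)\Alg$ in $\V\CAT/\C$. In particular, $\T_P\Alg \cong P\Alg$ in $\V\CAT/\C$ for every $\J$-presentation $P$.
\end{theo}

\begin{proof}
By \ref{colimits}, $\T/E$ exists and $(\T/E)\Alg$ is the equalizer of
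\[ \bar t^{\,*},\ \bar u^{*}\;:\;\T\Alg \;\rightrightarrows\; \T_\Gamma\Alg \cong \Gamma\Alg. \]
Both $\V$-functors lie over $\C$, and $\Gamma\Alg \to \C$ is faithful, so they agree on the hom-object between any two objects on which they agree. The equalizer is therefore the full sub-$\V$-category on these objects. By \ref{free} and \eqref{yoneda}, $\bar t^{\,*}(A,a)$ is the $\Gamma$-algebra whose operations $\C(J,A) \otimes \Gamma J \to A$ are the transposes of the $\llbracket t \rrbracket^A_J$, and likewise for $u$. So the equalizer is $(\T,E)\Alg$.
\end{proof}

\begin{theo}\label{canonical}
Every $\J$-ary $\V$-monad $\T$ has a canonical $\J$-presentation.
\end{theo}

\begin{proof}
Let $\F \dashv \U$ have counit $\varepsilon$. Since $\U$ is monadic, $\varepsilon_\T$ is the coequalizer of
\[ \varepsilon_{\F\U\T},\ \F\U\varepsilon_\T\;:\;\F\U\F\U\T \rightrightarrows \F\U\T, \]
and this coequalizer is algebraic by \ref{colimits}. Take $\Sigma = \U\T$ and $\Gamma = \U\F\U\T$, and let $E$ be the transpose of this pair. Then $(\Sigma,E)$ presents $\T$; it is the presentation of \cite[10.1.9]{LP}.
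\end{proof}

\section{Summary of main results}\label{summary}

Collecting the results above, we obtain \cite[12.1]{LP} without the hypotheses that $\C$ be cotensored and that it be proper or $\E$-cowellpowered.

\begin{theo}
Let $\V$, $\C$, and $j:\J \hookrightarrow \C$ satisfy \ref{assumption}. For example, let $\V$ be a complete and cocomplete closed factegory and $\J$ a bounded subcategory of arities in a cocomplete $\V$-factegory $\C$.
\begin{enumerate}[leftmargin=*]
\item Without further hypotheses:
\begin{enumerate}[leftmargin=*]
\item $\W:\Mnd_\J(\C) \to \End_\J(\C)$ is monadic, and $H\Alg \to \C$ is strictly $\J$-monadic for each $\J$-ary $\V$-endofunctor $H$ \textnormal{(\ref{leftadjoints}, \ref{monadic})}.
\item $\U':\Mnd(\C) \to \Sig_\J(\C)$ has a left adjoint, and $\Sigma\Alg \to \C$ is strictly monadic for each $\J$-signature $\Sigma$ \textnormal{(\ref{leftadjoints})}.
\item Each small diagram in $\Mnd_\J(\C)$ has an algebraic colimit \textnormal{(\ref{colimits})}.
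\end{enumerate}
\item If $\J$ is also eleutheric:
\begin{enumerate}[leftmargin=*]
\item $\U:\Mnd_\J(\C) \to \Sig_\J(\C)$ is monadic, and $\Sigma\Alg \to \C$ is strictly $\J$-monadic for each $\J$-signature $\Sigma$ \textnormal{(\ref{leftadjoints}, \ref{monadic})}.
\item Each $\J$-ary $\V$-monad admits a canonical $\J$-presentation \textnormal{(\ref{canonical})}.
\item Each system of $\J$-ary equations $(\T,E)$, and in particular each $\J$-presentation $P$, presents a $\J$-ary $\V$-monad, with $(\T/E)\Alg \cong (\T,E)\Alg$ and $\T_P\Alg \cong P\Alg$ in $\V\CAT/\C$ \textnormal{(\ref{quotient})}. \qed
\end{enumerate}
\end{enumerate}
\end{theo}

\end{document}
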